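\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathcal A}

\title{Ergodicity of Two-Dimensional Billiards Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that no algorithm decides whether the billiard in a planar table with finitely many algebraic walls is ergodic. We construct one semialgebraic family of tables, with a fixed number of walls, and a computable sequence of rational parameters. If a universal Turing machine does not halt on input $e$, the $e$-th table is ergodic and has nonzero Lyapunov exponents almost everywhere. If the machine halts, the table has a KAM island. The dichotomy passes to the Dirichlet Laplacian: quantum ergodicity, in the form that includes near-diagonal matrix elements, is also undecidable.
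\end{abstract}
\maketitle

\subsection*{Significance statement}
Statistical mechanics replaces time averages by ensemble averages, and ergodicity is the property that justifies this step. We show that there is no general procedure for testing it, even for one particle in a planar container given by polynomial inequalities. The obstruction concerns sets of initial conditions of positive measure, and it remains visible in the eigenfunctions of a quantum particle in the same container.

\section{Introduction}

Which billiards are ergodic? Sinai proved that dispersing tables are \cite{Si}, and Bunimovich found ergodic tables with focusing walls \cite{Bu}. Design principles for hyperbolic tables \cite{Wo,Do} and local ergodic theorems \cite{LW,DM} followed, and new classes of examples still appear \cite{FH}. In the other direction, KAM theory rules out ergodicity for sufficiently smooth convex tables of positive curvature \cite{La}. Each of these results is a sufficient condition. No criterion is known that covers all tables, even with algebraic walls.

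A separate line of research treats billiards as computers. Moore \cite{Mo} and Reif, Tygar and Yoshida \cite{RTY} simulated Turing machines by rays in three dimensions. Miranda and Ramos \cite{MR} did so in the plane, using walls with infinitely many oscillations. Adejoh, Jakoby, Mohanty and Schindelhauer \cite{AJMS} used finitely many flat mirrors and ideal lenses in the paraxial model of planar optics. These results make the fate of an exactly specified trajectory undecidable. They leave open whether undecidability reaches the statistical behavior of typical trajectories. Miranda and Ramos also ask whether it survives quantization, where exact trajectories no longer exist.

Undecidability of global properties is known in other settings. Da Costa and Doria \cite{CD} obtained it for Hamiltonians written in a language whose identities are already undecidable. For quantum spin systems it holds in the limit of infinitely many particles \cite{CPW,SM}. Neither mechanism is available for one particle in a semialgebraic domain, whose elementary geometry is decidable.

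\emph{We prove that ergodicity is undecidable for planar billiards with a fixed number of algebraic walls.} Our table is a large room with strongly dispersing walls, containing a network of small mirrors. The network runs a computation and, if the computation halts, undoes it. This closes an elliptic periodic orbit. Most of the work concerns the other case, in which we must control almost every ray, including those that enter the network in the middle or compute incorrectly.

Several ingredients are borrowed. We use Cantor encodings and confocal parabolas as in \cite{Mo,RTY,MR}, and Bennett's method of recording and undoing a computation \cite{Be}. As in \cite{AJMS}, one stack is held in the position of the ray and the other in its direction. Real mirrors have aberrations, so we keep the direction exponentially small and store the second stack in its mantissa. A ring of elliptical mirrors, with vanishing first Birkhoff coefficient, exchanges the two stacks. Hyperbolicity comes from invariant cones \cite{Wo}. The network does not have the noncontraction property required in \cite{LW}. We therefore prove ergodicity directly, from a growth lemma in the spirit of \cite{CM} and a form of Hopf's argument close to \cite{HHTU}.

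\noindent\textbf{Outline.} Section 2 collects the background. Section 3 constructs the tables and proves the main theorem. Section 4 treats the quantum billiard, and Section 5 lists open questions. Two geometric proofs are given in the Appendix.

\section{Preliminaries}

\subsection{Billiards}
A \emph{table} is a compact connected planar domain whose boundary is Lipschitz and consists of finitely many real-analytic arcs, called walls. Ergodicity always refers to the Liouville measure of the billiard flow, or equivalently of the collision map.

A \emph{pencil} is a family of rays through one point. A \emph{Jacobi field} is the transversal displacement of an infinitesimally close trajectory. Two points are \emph{conjugate} if a nonzero Jacobi field vanishes at both. Consider a concave (focusing) wall of curvature $\kappa$, hit with angle of incidence $\varphi$. A narrow beam coming from distance $r$ is refocused at the distance $r'$ given by
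\begin{equation}\label{mirror}
\frac1r+\frac1{r'}=\frac{2\kappa}{\cos\varphi}.
\end{equation}

\begin{theorem}[Katok--Strelcyn \cite{KS}]\label{ks}
Suppose that the collision map of a table has nonzero Lyapunov exponents almost everywhere. Then, up to a null set, its phase space is a countable union of ergodic components of positive measure. Almost every point has local stable and unstable manifolds. They vary continuously in the $C^1$ topology on compact sets (Pesin blocks) that exhaust the measure, and both laminations are absolutely continuous.
\end{theorem}

\subsection{Turing machines}\label{tm}
Fix a recursively enumerable set $H\subset\mathbb N$. Choose a one-tape machine $M$, with blank $0$ and initial state $q_0$, that behaves as follows. Start it at cell $0$ of any tape with zeros in cells $-1,\dots,e+1$ and a $1$ in cell $e+2$. Then $M$ visits cell $e+2$, and it halts if and only if $e\in H$. The other cells do not matter, since $M$ can erase them as it reaches them.

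A \emph{circuit} is a finite directed graph acting on two stacks. Each edge pushes a symbol, pops a specified symbol, or is idle. Consecutive edges act on different stacks; this is arranged by inserting idle edges. If several edges leave a vertex, they must pop distinct symbols. If several edges enter a vertex, they must push distinct symbols. Reversing the arrows and exchanging push and pop gives the inverse circuit.

We associate a circuit $\A$ to $M$. Its symbols are a marker $\#$, the tape letters $b$, the head letters $r=(q,b)$, the records $[r]$, and one more record $[*]$. The circuit opens by pushing $\#,0,(q_0,0),0,[*]$ on stack 1. It then alternates rightward \emph{sweeps}, with source stack 1 and target stack 2, and leftward sweeps, with the roles exchanged. A sweep has three parts.
\begin{enumerate}
\item Push $\#$ on the target.
\item Move letters from the source to the target until $\#$ is popped. Exactly one head letter $r$ must occur. If the instruction of $M$ for $r$ moves the head in the direction of the sweep, replace $r$ by the letter that $M$ writes, and replace the next tape letter $b$ by $(q',b)$, where $q'$ is the new state. Records are simply copied.
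\item Pop four zeros and then a letter $b\in\{0,1\}$ from the source. Push $b$ and $[r]$ on the target.
\end{enumerate}
The vertex remembers $r$ until $[r]$ is pushed. Thus each step can be undone from the vertex and the last symbol pushed, and $\A$ is a circuit. There is no edge for an unexpected symbol. A rightward sweep in which $r$ carries the halting state leads to the final vertex of $\A$.

The circuit simulates $M$, taking every fifth symbol of the initial stacks as a new tape cell. The \emph{length} of a sweep is the number $k$ of letters moved in (2). A sweep writes $k+2$ letters above the marker, and it performs three more pops than pushes.

\subsection{Area-preserving maps}
\begin{theorem}[Moser \cite{M56,SiM}]\label{moser}
\leavevmode
\begin{enumerate}
\item Near a hyperbolic fixed point, an analytic symplectic map of the plane has analytic symplectic coordinates in which it reads $(\xi,\eta)\mapsto(\xi/\Lambda(\xi\eta),\,\eta\Lambda(\xi\eta))$.
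\item Consider analytic maps of an annulus of the form $(\vartheta,I)\mapsto(\vartheta+\rho\,\Omega(I),I)+o(\rho)$, uniformly on a complex neighborhood, with $\Omega'\neq0$. Suppose that every essential closed curve meets its image. Then for small $\rho$ there is an essential invariant curve.
\end{enumerate}
\end{theorem}

\section{Undecidability of ergodicity in two-dimensional billiards}

\begin{theorem}\label{main}
Let $H\subset\mathbb N$ be recursively enumerable. There are a rational number $\mu>1$, tables $B_s$ for $0<s\le1$, and an open disc $U$ contained in all of them, with the following properties. The set $\{(s,x):x\in B_s\}$ is semialgebraic over $\mathbb Q$. All the tables have the same number of walls, and these are segments, arcs of conics, and one arc of a quartic. For $s=\mu^{-5e}$:
\begin{enumerate}
\item if $e\notin H$, the billiard in $B_s$ is ergodic, and its collision map has nonzero Lyapunov exponents almost everywhere;
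\item if $e\in H$, the billiard in $B_s$ has a nonempty open invariant set, enclosed by invariant tori, whose trajectories never enter $U$.
\end{enumerate}
\end{theorem}

We close $\A$ and its inverse into a loop, and replace each vertex by a ring of mirrors and each edge by a chain of mirrors. Every edge preserves a family of cones, except for one edge called the gate. A ray can cross the gate twice without leaving the network only if $M$ halts. We show that one crossing is harmless, whereas repeated crossings produce an island.

The parameters are chosen in the order
\[
\mu,\quad \sigma,\quad G,\quad \delta,\quad \text{the skeleton},\quad D,\quad R,\ R',\quad \gamma,\quad a,\quad w,\quad N.
\]
The numbers $\sigma,\delta,\gamma,a,w$ are small and the others are large, each in terms of the preceding choices. No choice depends on $e$. Unless stated otherwise, the constants $c,C>0$ do not depend on $e$ or $N$. In this section they do not depend on $w$ either.

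\subsection{Cantor-based encodings}
Assign distinct rationals $c_b\in(1,2)$ to the symbols, with $c_0=3/2$, and set
\[
g_b(u)=c_b+(u-\tfrac32)/\mu .
\]
Take $\mu\ge10$ so large that the intervals $g_b([0,3])$ are disjoint subsets of $(1,2)$. The stack $b_1b_2\dots$, read from the top, is encoded by $\lim g_{b_1}\circ\dots\circ g_{b_n}(3/2)$. Push, pop and idle edges act by $g_b$, $g_b^{-1}$ and the identity. The blank stack has code $3/2$. For $s=\mu^{-5e}$, the stack $0^{5e+4}10^\infty$ has code
\[
u_s=\tfrac32+(c_1-\tfrac32)\mu^{-4}s .
\]

A \emph{flip} is an edge acting by $u\mapsto3-u$. It fixes the blank stack. We form the closed graph
\[
\text{gate}\ \to\ \text{idle}\ \to\ \A\ \to\ \text{flip of stack 1}\ \to\ \A^{-1}\ \to\ \text{flip of stack 2}\ \to\ \text{gate},
\]
where the \emph{gate} is an idle edge of stack 1. Put $\chi=-1$ at the vertices of $\A^{-1}$ and $\chi=1$ at all other vertices. The sign $\chi$ changes exactly along the flips.

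\subsection{Stack operations as billiard dynamics}
Any flight between two curved mirrors may be folded by flat mirrors. Folding affects only the relative handedness of the two ends, which we control by the parity of the number of folds.

\begin{lemma}\label{ring}
For some arbitrarily large rational numbers $\mu$, there is a hyperbolic periodic path with multiplier $\mu$, reflected obliquely by flat and concave elliptical mirrors, such that:
\begin{enumerate}
\item its stable and unstable curves are pencils, focused at alternate elliptical mirrors;
\item on each pencil, Moser's coordinate is a M\"obius function of $\tan(\alpha/2)$, where $\alpha$ is the angle with the path;
\item $\Lambda'(0)=0$.
\end{enumerate}
\end{lemma}

The proof is in the Appendix. We take one copy of this \emph{ring} for each vertex, and measure Moser's coordinates in units of a small length $w$. One turn is then
\begin{equation}\label{turn}
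(\xi,\eta)\mapsto(\xi/\Lambda,\ \Lambda\eta),\qquad \Lambda=\mu+O(w^4\xi^2\eta^2).
\end{equation}
Error terms in such formulas are analytic, and their bounds hold on bounded complex sets. They may therefore be differentiated.

Where the unstable pencil is focused, the transversal position of a ray is proportional to $\xi$, to first order. At the next elliptical mirror it is proportional to $\eta$, in the transported chart. Near these two mirrors there are therefore points where the position, in suitable units, is
\begin{equation}\label{stops}
\xi-\chi\sigma\eta+O(w)\qquad\text{and}\qquad \eta+\chi\sigma\xi+O(w).
\end{equation}
We fold the ring at these points and call them the \emph{entrance stop} and the \emph{exit stop}. At each stop, the flat mirror that belongs to the ring covers the positions $[-\frac12,\frac12]$.

Each stop has further flat mirrors with different tilts. We call all its mirrors \emph{facets}. The entrance stop has a facet for each incoming edge, which reflects a beam into the ring. It covers $g_b([1,2])$ if the edge pushes $b$, and $[1,2]$ otherwise. The exit stop has a facet for each outgoing edge, which reflects a beam out of the ring. It covers $g_b([1,2])$ if the edge pops $b$, and $[1,2]$ otherwise.

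By changing the sign of $\eta$ in some rings, we make the orientation of the chart change along every edge except the flips. This is possible because the graph is bipartite and $\chi$ changes exactly along the flips.

\begin{lemma}\label{edge}
Let an edge act by $g$ and end at a vertex of sign $\chi'$. There is a chain of flat and concave parabolic mirrors, from its exit facet to its entrance facet, that induces
\begin{equation}\label{edgemap}
\xi'=g(\eta)+\chi'\xi+O(w\xi),\qquad \eta'=\xi/|g'|+O(w\xi^2).
\end{equation}
\end{lemma}

\begin{proof}
Place a parabola with its focus at the center of a pencil. Suppose the central ray meets it at distance $r$ with signed incidence $\varphi$. The reflected beam is parallel, and its transversal coordinate satisfies
\[
1/x=(\cot(\alpha/2)-\tan\varphi)/(2r).
\]
Since $r>0$ and $\varphi\ne0$ are free, a few such parabolas realize any M\"obius map fixing $0$. By Lemma~\ref{ring}, we can turn the unstable pencil into a parallel beam with $x=w\eta$ exactly. Displacing a flat mirror adds any fixed multiple of $w$ to $x$. We then turn the beam into the stable pencil of the next ring, with $\xi'=g(\eta)$ exactly. Any unwanted translation of size $O(w)$, caused by a displaced facet or mirror, is cancelled by parallel displacements of two other flat mirrors.

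The chain thus maps $\{\xi=0\}$ to $\{\eta'=0\}$ by $g$. Analyticity and preservation of area give \eqref{edgemap}, apart from the value of the coefficient of $\xi$ in $\xi'$. Let $(X,P)$ be the rescaled position and angle in a parallel section. A flight of length $L$ contributes the shear $X\mapsto X+LP$. Two equal confocal parabolas at distance $L$, symmetric about their focus, act on $\{P=0\}$ by a sign and contribute the shear $X\mapsto X-LP$. So the coefficient can be given any value.
\end{proof}

The gate is built in the same way, with additions. Along it we use coordinates $(X,\xi)$, starting from $X=\eta$. We choose the overall orientation so that $\xi$ is the rescaled angle in its parallel sections. In these sections we place four \emph{slits} $S_1,\dots,S_4$. A slit is a flat mirror covering exactly $|X-u_s|\le\delta s$, and it also counts as a stop. We further replace one flat mirror by a convex mirror with profile $x^4$, centered at $X=u_s$. The coefficients of $\xi$ in the successive shears are
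\[
\text{exit}\xrightarrow{\ 1\ }S_1\xrightarrow{\ 1\ }S_2\xrightarrow{\ -G\ }\text{quartic}\xrightarrow{\ 1\ }S_3\xrightarrow{\ 1\ }S_4\xrightarrow{\ 1\ }\text{entrance}.
\]
Write $y=X-u_s$. Compared with a flat mirror, the quartic acts by
\begin{equation}\label{kick}
(y,\xi)\mapsto\bigl(y+O(w^3y^4),\ \xi+\kappa_0y^3(1+O(w))\bigr),\qquad 0<\kappa_0\asymp w^2 .
\end{equation}

\subsection{The table}
As $w\to0$, the mirrors shrink to points, which we call \emph{sites}. The segments joining consecutive sites of a ring or chain are \emph{wires}. Sites and wires form the \emph{skeleton}.

At a stop with several facets we choose small generic tilts, ordered so that the facets are sides of a convex polygon. A wire reflected in a facet not meant for it then yields a new direction. In each such direction we add a wire of length much less than $\sigma$, ending at a site without mirrors. We call this a \emph{dead end}.

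Place all curved mirrors and stops in a disc much smaller than the shortest prescribed flight. Realize each flight by a broken line of the prescribed length with at least four flat folds, which we call \emph{plain} mirrors. We require the following.
\begin{enumerate}
\item[(G1)] No three sites are collinear, and no tangent line of a mirror contains another site. A mirror reflects a segment from a site into a segment to a site only if both segments are wires.
\item[(G2)] A parallel beam reflected by a concave mirror towards another site is neither focused at that site nor made parallel again by a mirror there.
\item[(G3)] The ends of a billiard path in the skeleton with at most one interior stop are not conjugate, unless both are sites of conics.
\end{enumerate}
These are finitely many conditions. When both ends are stops, (G3) follows from \eqref{turn}--\eqref{edgemap} and the shears of the gate. Every other coincidence is removed by turning a site together with its wires, or by slightly sliding a plain mirror, a dead end or the quartic along its flight. The intermediate folds absorb the change.

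At each site we put a convex polygon of diameter comparable to $a$, having the mirrors of the site among its sides. Consecutive facets are separated by another side. Plain mirrors and the quartic have length $Rw$, and conic mirrors have length $R'w$. Two long sides flank the mirrors. They are chosen so that they, and all sides between them, face every wire of the site. The directions of the sides are fixed, and none is parallel to a line through two sites. We remove these obstacles from a square room of side $D$ centered at the skeleton, and bend the curved mirrors to their shapes.

All sides that are not mirrors, including those of the room, are now made \emph{rough}. Each is divided into $N$ equal segments. Each segment is replaced by a circular arc that bulges into the table and meets the segment at angle $\gamma$. Here $\gamma$ is small compared with all the angles fixed above. The rough arcs are dispersing, with curvature at least $cN$.

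This is the table $B_s$. Only the obstacles carrying the slits and the quartic depend on $s$. All constants can be taken real algebraic, so the family is semialgebraic over $\mathbb Q$. Let $U$ be a disc in the room, far from the skeleton.

\subsection{Trajectories among the mirrors}
An \emph{excursion} is a piece of trajectory between consecutive collisions with rough arcs. Suppose it meets a mirror. Take the Jacobi field that vanishes at its start with derivative $1$, and consider its absolute value at the end. Let $J$ be the minimum of this value when both endpoints may be moved by at most $a$ along their lines. A \emph{run} is an excursion reflected at least twice at stops.

\begin{lemma}\label{class}
An excursion that meets a mirror and is not a run has $J\ge c$. A run follows the skeleton, with bounded coordinates $(\xi,\eta)$, and it starts and ends at stops or dead ends.
\end{lemma}

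\begin{proof}
Suppose two consecutive mirrors of the excursion are joined by a wire. The trajectory is then $O(w)$-close to that wire, every facet sends it along another wire, and the flanks prevent it from passing a site. So it follows the skeleton throughout. Two consecutive flat mirrors keep it within $O(Rw)$ of the axis. As $R'\gg R$, it cannot start or end at the site of a conic. If it is not a run, (G3) gives $J\ge c$. Consecutive stops are not conjugate, so passing two of them bounds $(\xi,\eta)$ independently of $R$. For large $R$, no mirror is then missed before the next stop, in either direction of time.

Otherwise, by (G1), the excursion meets one mirror, or it meets two and has both ends on the sides of the room. If no concave mirror is met, the beam diverges. If both ends are near sites, (G3) applies. In the remaining cases one end is at distance comparable to $D$, so the beam from that end is nearly parallel. Then $J\ge c$ by (G2), or because focal lengths are much smaller than $D$. Repeated reflections along one concave mirror are treated in the Appendix; see \eqref{whisper}.
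\end{proof}

Runs that travel against the arrows obey the same equations, with $\xi\leftrightarrow\eta$, $\chi\to-\chi$ and $\A\leftrightarrow\A^{-1}$. We discuss only runs that follow the arrows, and use this symmetry freely. An endpoint at a dead end is counted as an endpoint at the adjacent stop.

Since $\sigma$ is small, a ray that passes the entrance stop and then the ring facet of the exit stop has $|\xi|\le2.2$ and $|\eta|\le0.6$. It therefore passes the ring facet of the entrance stop on the next turn. Hence a circulating run can end only at an exit stop, and there $|\eta|\ge0.4$. Symmetrically, a run can start along a ring only at an entrance stop, and there $|\xi|\ge0.4$.

Number by $j=1,2,\dots$ the successive visits of a run to rings, beginning with the first entrance stop on it. Let $(\xi_j,\eta_j)$ be the coordinates at the entrance. Call the number $n_j$ of full turns the \emph{level}, and put
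\[
\varepsilon_j=\mu^{-n_j},\qquad v_j=\eta_j/\varepsilon_j .
\]
Let the next edge act by $g_j$, with $|g_j'|=\mu^{d_j}$.

\begin{lemma}\label{henon}
Suppose rings $j$ and $j+1$ are entered and left through edge facets, and the edge between them is not the gate. Then $\xi_j,v_j\in[0.9,2.1]$, we have $n_{j+1}=n_j+d_j$, and
\begin{equation}\label{rec}
(\xi_{j+1},v_{j+1})=\bigl(g_j(v_j)+\chi'\varepsilon_j\xi_j,\ \xi_j\bigr)+O(w\varepsilon_j).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{turn}, $\Lambda^{n_j}=\mu^{n_j}(1+O(n_jw^4\varepsilon_j^2))$, and $n_j\varepsilon_j$ is bounded. This is where we need $\Lambda'(0)=0$. So the ray reaches the exit at $(\varepsilon_j\xi_j,v_j)$, up to relative errors $O(w\varepsilon_j)$. The facets give the stated interval. By \eqref{edgemap},
\[
v_{j+1}=\mu^{n_{j+1}-n_j-d_j}\xi_j\,(1+O(w\varepsilon_j)).
\]
Both $v_{j+1}$ and $\xi_j$ lie in $[0.9,2.1]$, so the exponent is zero.
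\end{proof}

If the run starts at an entrance stop, then $|\xi_1|\asymp1$, and the first step has the same form up to a bounded power of $\mu$. This affects only constants below.

The indices of each parity thus carry one stack. Define its \emph{depth} by $h_{j+1}=h_{j-1}+d_j$. As long as the gate is not crossed,
\begin{equation}\label{eps}
\varepsilon_j=\mathrm{const}\cdot\mu^{-h_j-h_{j-1}} .
\end{equation}
A completed sweep of length $k$ that starts at level $n$ is \emph{short} if $k\le n-C_0$, for a large constant $C_0$. Otherwise it is \emph{long}. In $\A^{-1}$ these words refer to the reversed run.

\begin{lemma}\label{memory}
\leavevmode
\begin{enumerate}
\item In $\A$, the sweep after a short sweep reads the word that was written. If it is completed, it is again short.
\item A run that passes $S_3$ and $S_4$ simulates $M$ on input $e$ for as long as it stays in $\A$. Its first $\varepsilon_j$ after the gate is at most $C\delta s$. With depths normalized to zero at the gate, $\sum\mu^{-h_j/2}\le C$ along this stretch. These constants do not depend on $G$ or $\delta$.
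\item If $e\notin H$, a run contains at most two stretches in $\A$ or $\A^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Compare the value of the target stack with the value obtained by applying the maps $g_j$ exactly, starting just before $\#$ is pushed. An error made when $i$ symbols have been added is $O(\mu^{-n})$, which is $O(\mu^{i-n})$ on the starting scale. During the writing and the reading, each $i\le k+3$ occurs boundedly often. The total error is therefore at most $C\mu^{k-n}<1/(2\mu)$.

If the top symbol should be $b$, the true value thus lies in $g_b([0,3])$, and no other symbol can be popped. The next sweep has length $k+2$ and starts at level $n+3$.

(2) The slits give $|X-u_s|,|\xi|\le C\delta s$. So the argument of (1) applies to the opening, and all sweeps are short. In one sweep a stack loses $k+6$ symbols, and in the next it gains $k+5$. Its least depth therefore increases by one every two sweeps. Hence depths are bounded below and the depth $h$ occurs $O(1+|h|)$ times, which bounds the sum.

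By \eqref{eps}, the total error in stack 1, on the scale of the gate, is at most $C\delta s$. At depths up to $5e+5$ this is at most $C\delta\mu^5$. So the word $0^{5e+4}1$ is read correctly, and the remaining tape cells do not matter.

(3) With three stretches, the middle one would join a pair of slits to the flip of stack 1. This contradicts (2) or its time reversal.
\end{proof}

The next estimate is the main one.

\begin{proposition}\label{sum}
Let $e\notin H$. Fix a starting site and a finite or infinite sequence of mirrors. Let $J_k$ be the infimum of $J$ over the runs that start at this site, meet the first $k$ mirrors of the sequence and then end, with $\inf\emptyset=\infty$. Then $\sum_k1/J_k\le C$. In particular, every run has $J\ge c$.
\end{proposition}

\begin{proof}
In Steps 1--3 we consider runs that do not travel from $S_2$ to $S_3$.

\emph{Step 1: cones.} For the Jacobi field defining $J$, put
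\[
x_j=|d\xi_j|,\qquad p_j=|dv_j|,\qquad Q_j=|d\xi_j\,d\eta_j|=\varepsilon_jx_jp_j,\qquad \beta_j=|d\eta_j/d\xi_j|=\varepsilon_jp_j/x_j.
\]
We use the cone $\chi\,d\xi\,d\eta\ge0$, $\beta\le2/\sigma$. By \eqref{stops} and \eqref{edgemap}, the field lies in this cone at the first entrance, with $|d\xi_1|\asymp|d\eta_1|\asymp1$. This holds whether the run starts there, at the preceding exit stop, or at $S_3$ or $S_4$. Inside the cone the main terms in the derivative of \eqref{rec} have the same sign, so
\begin{align*}
x_{j+1}&=(\mu^{d_j}+O(w\varepsilon_j))\,p_j+(1+O(w))\,\varepsilon_jx_j,\\
p_{j+1}&=(1+O(w\varepsilon_j))\,x_j+O(w\varepsilon_j)\,p_j .
\end{align*}
It follows that the cone is invariant, $p_{j+1}\asymp x_j$ and $\beta_{j+1}\le4\mu$. Also $x_j^2\ge cQ_j$.

By \eqref{stops}, a run ending at the $j$-th entrance has $J\ge cx_j$. One ending at the $j$-th exit after $k$ turns has $J\ge c(\mu^k|d\eta_j|+\mu^{-k}|d\xi_j|)$. For $j=1$, the reciprocals of these bounds have bounded sum over $k$. For $j>1$ we have $|\eta_j|\asymp\varepsilon_{j-1}$, so boundedly many $k$ occur, and for them $J\ge cx_{j-1}$. A run ending at $S_1$ or $S_2$ has $J\ge c\sqrt{Q_j}$. It therefore suffices to bound $Q_j$ below, and to find lower bounds for the $x_j$ that depend only on the sequence of mirrors and have summable reciprocals.

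\emph{Step 2: removing the errors.} We have $\beta_{j+1}\asymp\varepsilon_jx_j/(p_j+\varepsilon_jx_j)$. So either $\beta_{j+1}\asymp1$ or $\beta_j\beta_{j+1}\asymp\varepsilon_j^2$. In both cases $\varepsilon_j\le C(\beta_j+\beta_{j+1})$. Hence each coordinate of $(x_{j+1},p_{j+1})$ equals that of $(\mu^{d_j}p_j+\varepsilon_jx_j,\ x_j)$ up to a factor $1+O(w)(\beta_j+\beta_{j+1})$. The exact step multiplies $Q$ by at least $1+c\beta_{j+1}$. For small $w$ this gives
\[
Q_j\ge c\exp\Bigl(c\sum_{i\le j}\beta_i\Bigr).
\]
Define a sequence, depending only on the mirrors, by
\[
y_0=1/\varepsilon_1,\qquad y_1=1,\qquad y_{j+1}=\mu^{d_j}y_{j-1}+\varepsilon_jy_j .
\]
The coefficients are positive, so
\[
x_j\ge cy_j\exp\Bigl(-Cw\sum_{i\le j}\beta_i\Bigr)\ge cy_jQ_j^{-1/2}\ge cy_j/x_j .
\]
Thus $x_j\ge c\sqrt{y_j}$, and it remains to bound $\sum y_j^{-1/2}$.

\emph{Step 3: summation.} The numbers $\widehat Q_j=\varepsilon_jy_jy_{j-1}$ satisfy $\widehat Q_1=1$ and
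\begin{equation}\label{gain}
\widehat Q_{j+1}=\widehat Q_j+\mu^{-d_j}\varepsilon_j^2y_j^2 .
\end{equation}
For $j\ge i$ of the same parity, the recursion and \eqref{eps} give
\begin{equation}\label{two}
y_j\ge\mu^{h_j-h_i}y_i,\qquad y_j\ge c\,\varepsilon_jy_{j-1}\ge c\,\mu^{h_i-h_j}\widehat Q_i/y_i .
\end{equation}
So $y_j\ge c\,\widehat Q_i^{1/2}\mu^{|h_j-h_*|}$ for a number $h_*$ independent of $j$. We obtain the following rule.
\begin{itemize}
\item[$(*)$] A set of indices $j\ge i$ in which each depth occurs boundedly often contributes at most $C\widehat Q_i^{-1/4}$ to $\sum y_j^{-1/2}$.
\end{itemize}

The rule applies to any one sweep. By Lemma~\ref{memory}(3), this disposes of the indices outside completed sweeps. During a long sweep starting at index $i$, the $k$ pops raise $y$ to at least $c\mu^k\widehat Q_i^{1/2}$, while $\varepsilon\asymp\mu^{-n}$ and $k>n-C_0$. By \eqref{gain}, the sweep multiplies $\widehat Q$ by at least $1+c$. The long sweeps therefore contribute a convergent geometric series.

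In each stretch the short sweeps are consecutive, by Lemma~\ref{memory}(1). Fix a stack and consider the indices $i$ at which it starts to be popped in these sweeps. As in the proof of that lemma, their depths form an arithmetic progression with step $\pm1$. So $(*)$ bounds the sum of $y_i^{-1/2}$ over them. Between one such $i$ and the next, the depth is at least $h_i-1$ and takes each value boundedly often. By the first inequality in \eqref{two}, these indices contribute at most $Cy_i^{-1/2}$.

\emph{Step 4: the gate.} Now let the run travel from $S_2$ to $S_3$, which happens at most once. Define $J^0$ like $J$, but replace the derivative of the passage from $S_2$ to the quartic by the identity.

On arrival at the gate, the cone gives $|d\xi|\ge c\xi^2|dX|$. The quartic increases $d\xi/dX$ by a quantity comparable to $\kappa_0y^2$ and changes $\xi$ by $O(\kappa_0|y|^3)$. So this inequality persists, and it dominates the errors $O(w\xi^2)dX$. The remaining shears are positive. The modified field therefore reaches the next ring in the cone, with $Q\ge c$. We restart Step 2 with two consecutive values of $y$ equal to $1$. Then $y_j\ge c\mu^{h_j}$, and Lemma~\ref{memory}(2) bounds the sum. So the proposition holds for $J^0$, and it remains to prove that $J\ge cJ^0$.

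Let $t=dX/d\xi$ at $S_2$ for the Jacobi field vanishing at the start. Let $\tilde t=-dX/d\xi$ just before the quartic for the field vanishing at the end. The cones give $t\ge-0.1$ and $\tilde t\ge0.5$. Both $J$ and $J^0$ are Wronskians of these two fields. Using $\xi^2t\le C$, we get, for each choice of endpoints,
\begin{equation}\label{ratio}
\frac J{J^0}=\frac{|t+\tilde t-G|}{t+\tilde t}+O(w).
\end{equation}
We claim that each of $t,\tilde t$ is either at most $C_1$ or at least $c\delta^{-2}$, where $C_1$ and $c$ do not depend on $G$ or $\delta$. Taking $G>4C_1$ and then $\delta$ small makes \eqref{ratio} at least $1/3$.

The claim for $t$ is clear if the run starts on the gate edge. Otherwise it passes $S_1$ and $S_2$, so Lemma~\ref{memory}(2) applies backwards. Let $\varepsilon\le C\delta$ be the value of $\varepsilon_j$ in the ring before the gate, and use the variables $(\mu^{-h_j}d\xi_j,\ \mu^{-h_{j-1}}dv_j)$. By \eqref{rec} and \eqref{eps}, each step exchanges them, up to signs and a matrix of norm at most $C\varepsilon(\mu^{-2h_j}+\mu^{-2h_{j-1}})$. Summing these norms shows that
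\begin{equation}\label{perm}
\text{the derivative along the stretch is a signed permutation matrix}+O(\varepsilon).
\end{equation}
In the first ring, one variable is at most $C\varepsilon$ times the other. By \eqref{perm}, the same holds in the last ring. There $t$ is comparable to $1+|dv|/(\varepsilon|d\xi|)$, which is at most $C_1$ or at least $c\varepsilon^{-2}$. The same argument applies to $\tilde t$, because the quartic changes $1/\tilde t$ by only $O(w)$.
\end{proof}

A \emph{front} is a $C^1$ family of diverging rays that leave one rough arc, with virtual foci at most $a$ behind their starting points. We parametrize it by the direction $\theta$. Its \emph{width} is the length of its range of directions.

Suppose all the excursions starting on a front meet the same walls. By \eqref{mirror}, Lemma~\ref{class} and Proposition~\ref{sum}, the rays reflected at the final arc form another front, the \emph{image}, when $e\notin H$ and $N$ is large. Indeed, the bound on $J$ keeps the focus of a beam coming from a mirror at distance at least $a$ from that arc. Moreover,
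\begin{equation}\label{expand}
\Bigl|\frac{d\theta'}{d\theta}\Bigr|\ge
\begin{cases}1+cN\ell&\text{for a single flight of length }\ell,\\ cNJ&\text{if mirrors are met.}\end{cases}
\end{equation}

\begin{proposition}\label{grow}
Let $e\notin H$. Fix a vertical line that crosses the room and avoids the sites, and let $A_1,A_2$ be the rough arcs at its ends. Let $\mathcal F$ be a nonempty family of fronts, closed under taking subfronts and images. Suppose that almost every ray of each front returns to a rough arc. Then for $i=1,2$, some front in $\mathcal F$ leaves $A_i$ and contains all directions within $\gamma$ of the vertical.
\end{proposition}

The proof is in the Appendix.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
A trajectory that eventually meets only mirrors follows the skeleton, and Lemmas~\ref{henon} and \ref{memory} apply to it. Either it stays in one ring, and lies on its stable curve, or it stays in one of $\A,\A^{-1}$ and its level tends to infinity. Apart from the periodic paths of the rings, such trajectories are not recurrent. So almost every trajectory returns to the rough arcs infinitely often.

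By \eqref{expand} and fact (F2) of the Appendix, a bounded number of excursions doubles $|d\theta|$ along any front. Hence the Lyapunov exponents are nonzero almost everywhere. The rough arcs have curvature greater than $1/a$. So at a rough collision, every tangent direction is tangent to a front or to the time reversal of a front. In the second case it expands in the past. Local unstable manifolds at rough collisions are therefore fronts, and local stable manifolds are reversed fronts.

Let $E$ and $E'$ be ergodic components, as in Theorem~\ref{ks}. By absolute continuity, there is a local unstable manifold $W$ at a rough collision such that almost every point of $W$ has the forward time averages of $E$. Choose similarly a local stable manifold $W'$ for $E'$. We may require that every neighborhood of its base point meet one Pesin block of $E'$ in positive measure.

Apply Proposition~\ref{grow} to the family generated by $W$, and to the family generated by the reversal of $W'$. We obtain a forward image of a piece of $W$ that fans out from $A_1$, and a backward image of a piece of $W'$ that converges to $A_2$. By the intermediate value theorem they share a nearly vertical ray. One diverges and the other converges, so they cross transversally there.

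Only finitely many iterates are involved, so the stable manifolds of nearby points of the block also yield crossings. By absolute continuity, a subset of $W$ of positive length has the forward time averages of $E'$. Thus $E=E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Start the closed graph at the gate with stacks $0^{5e+4}10^\infty$ and $0^\infty$. It reaches the final vertex of $\A$ with stack 1 blank, so the first flip changes nothing. It then retraces its steps in $\A^{-1}$ and returns to its initial configuration. All codes along this finite path lie in the interiors of the relevant facets.

Take a section just before the quartic, with coordinates $X$ and $v=\xi/\varepsilon$, where $\varepsilon=\mu^{-n}$ and $n\to\infty$. Error terms may now depend on $e$ and $w$. Let $\Psi$ be the return map along this path, with the quartic replaced by a flat mirror. By \eqref{rec}, on a fixed complex neighborhood of $(u_s,3/2)$,
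\[
\Psi(X,v)=(2u_s-X,\ 3-v)+O(\varepsilon).
\]
So $\Psi$ has a fixed point $(X_n,v_n)=(u_s,3/2)+O(\varepsilon)$. Apply \eqref{perm} to both halves of the path. At the fixed point, it shows that $\partial X'/\partial v=\varepsilon L_n$, where $|L_n-G|$ is bounded independently of $G$ and $e$. We take $G$ larger than twice this bound. Along a subsequence, $L_n\to L>0$.

Put $\rho=\varepsilon^{3/4}$, $X=X_n+\rho Y$ and $\xi=\varepsilon v_n+\rho^2\Pi$. Then $v-v_n=\varepsilon^{1/2}\Pi$, and both $\varepsilon$ and $\varepsilon^2/\rho$ are $o(\rho)$. Cauchy's estimates and \eqref{kick} show that the true return map is
\[
F(Y,\Pi)=-\bigl(Y-\rho L\Pi,\ \Pi+\rho\kappa_0Y^3\bigr)+o(\rho),
\]
uniformly on bounded complex sets. Thus $F^2$ is, up to $o(\rho)$, the time-$2\rho$ map of the oscillator with energy $L\Pi^2/2+\kappa_0Y^4/4$. The frequency of this oscillator is proportional to the fourth root of the energy. Since $F^2$ preserves area on a disc, Theorem~\ref{moser}(2) gives an invariant curve around the origin for large $n$. The trajectories through its interior form an open invariant set. They stay on the skeleton and never enter $U$.
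\end{proof}

\begin{corollary}
No algorithm decides, from polynomial inequalities with rational coefficients defining a planar table, whether its billiard is ergodic. Moreover, let $T$ be a recursively axiomatized theory that can express the ergodicity of such tables and proves it only when it is true. Then some such table is ergodic, but $T$ does not prove this.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the halting set $H$ \cite{Tu}. A description of $B_{\mu^{-5e}}$ is obtained by substitution in one fixed formula, without running $M$. If either assertion failed, the complement of $H$ would be recursively enumerable.
\end{proof}

\section{Physical Applications}

A quantum particle in $B_s$ has an orthonormal basis of Dirichlet eigenfunctions, $-\Delta\phi_j=\lambda_j^2\phi_j$. Let $\mathcal N(\lambda)$ count the $\lambda_j\le\lambda$. Fix a nonzero function $f\ge0$ in $C_c^\infty(U)$, which represents a detector, and let $\bar f$ be its mean over the table. Define
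\[
V(f)=\lim_{r\to0}\ \limsup_{\lambda\to\infty}\ \frac1{\mathcal N(\lambda)}\sum_{\lambda_j\le\lambda}\ \sum_{|\lambda_k-\lambda_j|\le r}\bigl|\langle(f-\bar f)\phi_j,\phi_k\rangle\bigr|^2 .
\]
The condition $V(f)=0$ says that, in mean square, the eigenstates give $f$ its equilibrium value and its slow oscillations disappear. The terms $k=j$ express Shnirelman's equidistribution property. The formulation with near-diagonal terms, and its link with the classical flow, are due to Zelditch and Sunada \cite{Ze,Su}. We follow their argument.

\begin{corollary}
For $s=\mu^{-5e}$, we have $V(f)=0$ in $B_s$ if and only if $e\notin H$. This form of quantum ergodicity is therefore undecidable for planar semialgebraic tables, already for one fixed observable.
\end{corollary}

\begin{proof}
We use two results of Zelditch and Zworski \cite{ZZ} on piecewise smooth domains. Let $P$ be a pseudodifferential operator of order zero supported in the interior. First, the averages of $\langle P\phi_j,\phi_j\rangle$ converge to the Liouville mean of its symbol. Second, suppose that trajectories from its microsupport have only transversal reflections at smooth points up to time $t$, and end in the interior. Then conjugation by $e^{it\sqrt{-\Delta}}$ gives another such operator, modulo a compact one, with the transported symbol.

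For each $t$ these trajectories form an open set of full measure. Approximate $f$ in $L^2$ by symbols supported in this set, and control the remainder by the first result. It follows that the Fourier transforms of the positive measures
\[
\frac1{\mathcal N(\lambda)}\sum_{\lambda_j\le\lambda}\sum_k|\langle(f-\bar f)\phi_j,\phi_k\rangle|^2\,\delta_{\lambda_k-\lambda_j}
\]
converge pointwise to the classical autocorrelation of $f-\bar f$. The measures thus converge weakly to its spectral measure, and $V(f)$ is the mass of that measure at zero. By the mean ergodic theorem, $V(f)=\|f^*-\bar f\|_2^2$, where $f^*$ is the classical time average. If $e\notin H$, then $f^*=\bar f$. If $e\in H$, then $f^*=0<\bar f$ on the island.
\end{proof}

In this sense, the question of Miranda and Ramos has a positive answer. The undecidable statement involves only the eigenvalues and eigenfunctions of one free particle in a bounded planar region.

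\section{Conclusions}

No computable criterion separates ergodic planar billiards from those with islands, even within one semialgebraic family. Two questions remain open here. Our tables have many obstacles, and we do not know whether the theorem holds for convex tables. Also, when $e\notin H$ a density-one sequence of eigenfunctions equidistributes \cite{ZZ}, but when $e\in H$ we have not shown that the diagonal part of $V(f)$ is positive. The undecidability of Shnirelman's property alone would require control of tunnelling between the island and its surroundings.

\section*{Appendix}

We construct the ring, treat repeated reflections on a concave mirror, and prove that fronts grow.

\begin{proof}[Proof of Lemma \ref{ring}]
Take a closed path with vertices $P_i$ and folded flights of lengths alternately $1+\epsilon$ and $1-\epsilon$, with $\epsilon$ small and rational. At $P_i$ put an arc of the ellipse whose foci are $P_{i-1}$ and $P_{i+1}$, as seen through the folds. This is the arrangement of K\"ohler illumination in optics. Let $\varphi_i$ be the signed angle of incidence, and let the numbers $\tau_i=\tan\varphi_i$ repeat the pattern $t,t,-2t$. The whole pattern has period six.

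The pencil at an odd vertex is sent to the pencil at the next odd vertex, where reflection keeps it a pencil. The same holds for even vertices. In the variable $\tan(\alpha/2)$ these maps are M\"obius. Their multipliers over one period are $\nu^{\pm1}$, with
\[
\nu=-\Bigl(\frac{1+\epsilon}{1-\epsilon}\Bigr)^{\pm3}.
\]
This gives (1) and (2). Repeating the period a large even number of times gives a large rational $\mu$. It remains to arrange (3) for one period.

Let $Z$ be the linearizing coordinate on the odd pencil, and let $W$ be a conjugate momentum vanishing on it. The return map satisfies $Z'=\nu(Z+b(Z)W)+O(W^2)$. Another choice of symplectic chart changes $b$ by a function of the form $\zeta(Z)-\nu^{-2}\zeta(\nu Z)$, which has no $Z^2$ term. In Moser's chart, $b$ is a nonzero multiple of $\Lambda'(0)Z^2$. So we must make the $Z^2$ coefficient of $b$ vanish.

At an odd vertex, measure $\alpha_i$ so that the incidence is $\varphi_i-\alpha_i$. Let $r_i^\pm(\alpha_i)$ be the distances to the two neighboring ellipses. Consider a narrow beam focused at distance $z$ beyond the vertex. Up to a fixed sign, it has $dZ/dW=(dZ/d\alpha)^2/z$. At an even mirror, \eqref{mirror} gives
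\[
r^2(1/z-1/r)=r'^2(1/z'+1/r'),\qquad r|d\alpha|=r'|d\alpha'| .
\]
At an odd mirror it adds $2\kappa_i/\cos(\varphi_i-\alpha_i)$ to $1/z$. Carrying $Z$ along the rays, we get
\[
\pm b=\sum_{i\text{ odd}}b_i(\alpha_i)\Bigl(\frac{dZ}{d\alpha_i}\Bigr)^2,\qquad
b_i=\frac1{r_i^-}+\frac1{r_i^+}-\frac{2\kappa_i}{\cos(\varphi_i-\alpha_i)} .
\]
Since $b_i(0)=0$, the $Z^2$ coefficient involves only the second-order jet of $Z$.

We compute it at $\epsilon=0$, where $\kappa_i=\cos\varphi_i$. Choose the handedness of each flight so that the polar equation of the ellipse $j=i\pm1$, seen from $P_i$, is
\[
1/r=1+\tau_j\sin\alpha_i+\tau_j^2(1-\cos\alpha_i).
\]
Three consecutive $\tau$'s have sum zero, so
\[
b_i=\tau_i\alpha_i+\bigl(\tfrac12\tau_{i-1}^2+\tfrac12\tau_{i+1}^2-1-2\tau_i^2\bigr)\alpha_i^2+O(\alpha_i^3).
\]
From $r+r'=2$ and $r|d\alpha|=r'|d\alpha'|$ we get $\alpha_{j+1}=-\alpha_{j-1}+\tau_j\alpha_{j-1}^2+O(\alpha_{j-1}^3)$. Write $Z=\pm(\alpha_i+m_i\alpha_i^2+\cdots)$. Then $m_{j-1}+m_{j+1}=-\tau_j$. This cyclic system of three equations has the unique solution $m_i=\tau_i$.

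Passing from $\alpha_i$ to $Z$ adds $3m_i\tau_i$ to the quadratic coefficient of the $i$-th term. The total is
\[
\sum_{i\text{ odd}}\bigl(\tfrac12\tau_{i-1}^2+\tfrac12\tau_{i+1}^2-1+\tau_i^2\bigr)=12t^2-3 ,
\]
which has a simple zero at $t=1/2$. The system for the $m_i$ is nondegenerate, so the coefficient depends analytically and algebraically on $(t,\epsilon)$ near $(1/2,0)$. For small rational $\epsilon\ne0$, it therefore vanishes at an algebraic value of $t$.
\end{proof}

\noindent\emph{Repeated reflections on a concave mirror.}
Let a beam from a source at distance at least $c$ meet a conic mirror at a small angle $\psi$ with its tangent. By (G1), both ends of the excursion lie on the sides of the room. The billiard in a conic is integrable. It has local analytic coordinates $(\vartheta,\varrho)$, equal to first order to the arclength and to $2\psi/\kappa$, in which it is $(\vartheta,\varrho)\mapsto(\vartheta+\varrho,\varrho)$; see \cite{Po}.

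The incoming direction varies by $O(\psi)d\vartheta$, so $d\varrho=(2+o(1))d\vartheta$ as $\psi,w\to0$. After $k$ reflections the direction varies by $(2+o(1))k\kappa\,d\vartheta$, while the transversal position varies by $o(k)\,d\vartheta$. Hence, uniformly in $k$,
\begin{equation}\label{whisper}
J\,|d\theta|\ge ck\,|d\vartheta|\ge c\,|d\theta| .
\end{equation}

\medskip
\noindent\emph{Three facts about rough sides.} The constants in these facts do not depend on $a$, $w$ or $N$.
\begin{enumerate}
\item[(F1)] \emph{Suppose that a connected family of rays, with monotone transversal position, hits one rough side at angles at least $\psi$ and meets three of its arcs. Then it covers the part of a middle arc between the top and a point at angular distance $c\sqrt\psi$, on the face turned towards the rays.}

Indeed, the last ray that meets the preceding arc lies below the level of the tops. It then descends at angle at least $\psi$ over a distance comparable to the radius, unless it hits the lower half of the face first. For a front, or for a beam whose focus is at distance at least $a$ when $N$ is large, this yields an image of width at least $c\sqrt\psi$.

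\item[(F2)] \emph{There are $m$ and $\ell_0>0$ such that $m$ consecutive excursions without mirrors cannot all be shorter than $\ell_0$.}

Since $\gamma$ is small, different sides of one obstacle do not see each other. A ray can return directly to the same side only on an adjacent arc, and it then leaves that side. Near a corner of the room, each reflection increases the component of the velocity along the bisector by an amount comparable to the deflection. So the ray passes between the two sides only boundedly many times.

\item[(F3)] \emph{A front of width $\omega$ has a subfront of width $c\omega$ whose rays first meet the same rough side or mirror, and make angles at least $c\omega$ with all sides.}

Discard the directions close to those of the sides. The side met can then change only at a ray through a vertex, or at a ray tangent to one of boundedly many arcs: an end arc of a side, an arc adjacent to the starting arc, or the quartic. The rays of a front are disjoint, so there are boundedly many such rays.
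\end{enumerate}

\begin{proof}[Proof of Proposition \ref{grow}]
Let $\omega$ be the supremum of the widths in $\mathcal F$. In Steps 1 and 2 we show that $\omega\ge\omega_0$, where $\omega_0>0$ does not depend on $a$, $w$ or $N$. Suppose instead that $\omega<\omega_0$.

\emph{Step 1: a front in $\mathcal F$ whose rays all hit one mirror has width at most $C\omega/N$.}
A ray coming from a mirror meets any rough side at an angle bounded below. This follows from the choice of directions of the sides and the central position of the skeleton. For small $\omega_0$, (F1) shows that a connected piece of the beam cannot meet three arcs of one side. Consider an interval of rays that meet the same mirrors and then end on the same obstacle, or on the sides of the room. It splits into boundedly many pieces whose images lie in $\mathcal F$. By \eqref{expand},
\begin{equation}\label{lost}
\int J\,d\theta\le C\omega/N\qquad\text{on this interval.}
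\end{equation}

First let the front be nearly tangent to a concave mirror. The number $k$ of reflections is monotone along it. By \eqref{whisper} and \eqref{lost}, each piece with constant $k$ has $\vartheta$-length at most $C\omega/(kN)$. Order the pieces by increasing $k$, and suppose there are at least three. Along the second piece, the last impact $\vartheta+(k-1)\varrho$ moves by the final value of $\varrho$ on that piece. This value is therefore at most $C\omega/N$. On all later pieces $\varrho$ is smaller still, and $d\varrho\asymp d\vartheta$. So the whole front has width at most $C\omega/N$.

In all other cases, the direction after the first reflection is monotone along the front, by (G2). So is the position at each site that the beam approaches, by the proof of Lemma~\ref{class}. The front therefore splits into boundedly many intervals according to the next side met. Those that do not continue to a mirror along a wire end after at most one more mirror, and \eqref{lost} bounds their widths.

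Now follow an interval along the skeleton. At each site, consider a maximal subinterval of rays that hit rough arcs. The position is monotone on it, since $J\ge c$. So it cannot lead from a mirror back to the same mirror. It cannot lead to another facet either, for it would then cover a whole rough side. It therefore contains an end of the current interval.

Thus at most two intervals are lost at each step, and the surviving rays all meet the same mirror. This defines a single sequence of mirrors. By \eqref{lost}, Lemma~\ref{class} and Proposition~\ref{sum}, the total measure lost is at most
\[
C\frac\omega N\Bigl(1+\sum_k\frac1{J_k}\Bigr)\le C\frac\omega N .
\]
Almost every ray is eventually lost, so the claim follows.

\emph{Step 2: the lower bound on $\omega$.}
Take a front of width at least $\omega/2$ and apply (F3). By Step 1, for large $N$ the subfront hits a rough side. It meets at most two arcs, since otherwise (F1) gives an image of width $c\sqrt\omega>\omega$. So a subfront of width $c\omega$ hits one arc. By \eqref{expand}, its image has width at least $c\omega$. This width is also at most $\omega$, so its flights have length at most $C/N$.

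Repeat the argument $m$ times. This contradicts (F2) for large $N$. The conditions on $\omega_0$ involve only the constants in (F1)--(F3) and the fixed angles.

\emph{Step 3: steering.}
We show that, for small $a$ and large $N$, every front of width at least $\omega_0/2$ generates the two required fronts. If not, take counterexamples with $a\to0$ and $N\to\infty$, and pass to convergent subsequences.

Apply (F3). If the flights of the subfront tend to zero in length, it hits a rough side. It then has an image of width bounded below, by (F1) or \eqref{expand}, and we repeat. By (F2), after at most $m$ repetitions the flights stay bounded below. The obstacles shrink to points. In the limit we therefore have an open fan of rays, issuing from one point and reaching a side of the room.

Choose an interior ray of the fan that avoids the sites and corners, and let it meet a side at angle $\psi$. Nearby rays cover more and more arcs. By (F1), there is a new limiting fan at the impact point, containing all angles between $\psi$ and $\psi+c\sqrt\psi$. If $\psi$ is within $\gamma$ of $\pi/2$, whole arcs are covered, and the new fan contains every direction within $\gamma$ of the normal.

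Now choose rays successively in these fans. At horizontal sides, increase the angle with the horizontal by a definite amount. At vertical sides, change it arbitrarily little. After finitely many reflections the ray is nearly vertical. Further reflections, with small tilts, bring it to either end of the chosen vertical line. All choices range over open sets, so the sites and corners can be avoided. This finite chain of choices is valid for all late terms of the sequence, and its last fan covers $A_i$ entirely. This contradiction completes the proof.
\end{proof}

\end{document}
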